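\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{N}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rbar}{\overline{\rho}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conjecture}{Conjecture S}
\theoremstyle{remark}
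\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A Frey representation for signature $(2,2n,n)$]{Serre's conjecture for $\GL_d$ implies asymptotic Fermat's Last Theorem for $Cx^2+q^ky^{2n}=z^n$ with $z$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Serre's modularity conjecture for $\GL_d$ over CM fields, for $d\le 6$, we prove that $Cx^2+q^ky^{2n}=z^n$ has no primitive solutions with $z$ even once the prime $n$ exceeds a constant depending only on $C$ and $q$. No condition is imposed on the pair $(C,q)$. In particular, the result covers the infinitely many pairs for which an actual elliptic curve obstructs the usual modular method. The main ingredient is unconditional. To a solution we attach a six-dimensional hypergeometric Galois representation, half of whose monodromy at a prime above $2$ vanishes modulo $n$.
\end{abstract}

\maketitle

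\section{Introduction}

\subsection{Historical background}
The proof of Fermat's Last Theorem \cite{Ribet, Wiles} ends in a space of modular forms which is zero. For Fermat-type equations with coefficients, the corresponding space is rarely zero and its newforms must be discarded one at a time. An argument of Mazur and Serre \cite{Serre} discards, for large exponents, every newform except those attached to elliptic curves which resemble the Frey--Hellegouarch curve. Most asymptotic results are therefore obtained by showing that no such elliptic curve exists. This is the strategy of Freitas and Siksek \cite{FS} over totally real fields. \c{S}eng\"un and Siksek \cite{SS} carried it over to general number fields by assuming modularity conjectures, notably that of Serre, and such hypotheses are now common in the subject (see \cite{CIKO} for signature $(n,n,2)$).

Cazorla Garc\'ia \cite{CG} applied this strategy to the family
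\begin{equation}\label{eqn:main}
Cx^2+q^ky^{2n}=z^n,\qquad \gcd(Cx,qy,z)=1,\qquad 2\mid z,
\end{equation}
where $C\ge 1$ is squarefree and $q$ is an odd prime. Following him, we say that \emph{asymptotic Fermat's Last Theorem} (AFLT) holds for \eqref{eqn:main} if the prime exponents $n$ of its solutions are bounded in terms of $C$ and $q$ alone. He proved AFLT whenever certain exponential equations are insoluble, the principal one being
\begin{equation}\label{eqn:obstruction}
Ct^2+q^\gamma=2^m,\qquad m>6,\qquad \gamma\equiv k \pmod 2.
\end{equation}
His criterion applies to $268$ of the $330$ pairs $(C,q)$ which he tested.

For every $q$, the criterion fails for infinitely many $C$, namely the squarefree parts of the numbers $2^m-q^\gamma$. It already fails for $x^2+7y^{2n}=z^n$, because $11^2+7=2^7$. A solution of \eqref{eqn:obstruction} gives an elliptic curve in the Frey family itself, of exactly the conductor predicted by level lowering. No comparison of traces at a fixed set of primes can discard it.

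\subsection{The main results}
We show that the obstruction \eqref{eqn:obstruction} disappears if the Frey--Hellegouarch curve is replaced by a suitable motive of rank six. The price is that the modularity statement we need is not known. \textbf{Our Diophantine results are conditional on it, and we have not been able to remove this hypothesis.}

For each prime $p$ we fix an isomorphism $\overline{\Q}_p\cong\C$, which we use to reduce algebraic numbers to $\overline{\F}_p$. Frobenius elements are geometric. Let $K$ be an imaginary CM field. We write $Y_1(\fn)$ for the locally symmetric space of $\GL_d$ over $K$ whose level consists of the matrices with last row congruent to $(0,\dots,0,1)$ modulo $\fn$. A \emph{regular weight} $H$ is a choice of integers $h_{\tau,1}>\dots>h_{\tau,d}$ for each embedding $\tau$ of $K$. We write $V_H$ for the coefficient system of highest weight $(h_{\tau,i}-d+i)_{\tau,i}$. Our normalisations are those of \cite{ACC}.

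\begin{conjecture}
Fix $K$, an ideal $\fn$ and integers $d,h\ge1$. The following holds for all sufficiently large primes $p$. Let $\rbar:G_K\to\GL_d(\overline{\F}_p)$ be irreducible, with prime-to-$p$ Artin conductor $\fn$. Suppose that $\rbar$ is Fontaine--Laffaille at the primes above $p$, of regular weight $H$ with entries in $[0,h]$. Then $H^*(Y_1(\fn),V_H(\overline{\F}_p))$ contains a Hecke eigenclass whose Hecke polynomial at each $\fl\nmid p\fn$ is the characteristic polynomial of $\rbar(\Frob_\fl)$.
\end{conjecture}

This is Serre's modularity conjecture for $\GL_d$, restricted to large $p$ and to the range in which the choice of weight presents no difficulty; compare \cite{ADP, GHS}. There is no parity condition because $K$ has no real places. For $d=1$ it follows from class field theory, and for $d=2$ it is a hypothesis of the kind made in \cite{SS}. We only use it for $d\le6$ and $h=5$.

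\begin{theorem}\label{thm:main}
Assume Conjecture S. Then AFLT holds for \eqref{eqn:main} for every squarefree $C\ge1$ and every odd prime $q$, with a bound independent of $k\ge0$.
\end{theorem}

Neither the signs nor the shape of the coefficients play a role. Let $S$ be a finite set of primes containing $2$ and $3$. By an \emph{$S$-solution of exponent $p$} we mean an identity in non-zero integers
\begin{equation}\label{eqn:general}
Cx^2+Dy^{2p}=Rz^p,\qquad 2\mid z,\qquad 2\nmid R,
\end{equation}
in which $p$ is prime, the three terms are pairwise coprime, and all prime factors of $CDR$ lie in $S$.

\begin{theorem}\label{thm:general}
Assume Conjecture S. For every $S$ there is a constant $B_S$ such that there are no $S$-solutions of exponent $p>B_S$.
\end{theorem}

These conclusions would also follow from the $abc$ conjecture or from the Frey--Mazur conjecture. The point of the theorems is that modularity alone suffices. They rest on the following result, which is unconditional.

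\begin{theorem}\label{thm:frey}
Given $S$, there exist an imaginary CM field $K$, a prime $\fq\mid2$ of $K$, a prime $\fl_0$ of $K$ not above $S$, and a finite set $\Sigma\subset\C$ of algebraic numbers of absolute value $\Norm(\fl_0)^{5/2}$, with the following property. Every $S$-solution of sufficiently large exponent $p$ gives rise to a representation $\rbar:G_K\to\GL_6(\overline{\F}_p)$ such that:
\begin{enumerate}[(a)]
\item $\rbar$ is unramified away from $S$ and $p$, and inertia acts unipotently at the primes above $S$.
\item At each prime above $p$, $\rbar$ is the reduction of a crystalline representation with Hodge--Tate weights $\{0,1,\dots,5\}$ at every embedding.
\item The eigenvalues of $\rbar(\Frob_{\fl_0})$ are reductions of elements of $\Sigma$.
\item $\rbar|_{G_{K_\fq}}=W\oplus W'$, where $W$ is unramified of dimension $3$, with Frobenius eigenvalues of the form $\alpha$, $\Norm(\fq)\alpha$, $\Norm(\fq)^2\alpha$.
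\end{enumerate}
\end{theorem}

The essential part is (d). Factoring \eqref{eqn:general} over $\Q(\sqrt{-CD})$ gives a point $u$ of $\mathbb{P}^1\setminus\{0,1,\infty\}$ which is $\fq$-adically close to $0$, with $p\mid\nu_\fq(4u)$. Up to a unit, the Tate parameter of the Legendre curve at $u$ is $(u/16)^2$. Its valuation is prime to $p$, so $\fq$ stays in the level. Our representation has a local summand whose Tate parameter is $(4u)^2$ instead. This summand is unramified modulo $p$, and its Frobenius eigenvalues are too far apart to come from a fixed cusp form.

Several ideas are taken from earlier work. Frey representations were first built from rigid local systems by Darmon \cite{Darmon}, and hypergeometric motives are used for this purpose in \cite{GP, MPV}; those representations have rank two. The sheaves we use are due to Katz \cite{Katz}. The power of $2$ in our Tate parameter comes from the duplication formula, as does the usual scaling of the argument of a hypergeometric motive \cite{RRV}. Playing level lowering against a bound of Ramanujan type goes back to \cite{Serre}, and \cite{Freitas} is a recent instance. The passage from torsion classes to cusp forms follows \cite{SS}.

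The paper is organised as follows. In Section \ref{Sec:curve} we extract what we need from the classical modular method. In Section \ref{Sec:sheaf} we introduce the hypergeometric sheaf, and in Section \ref{Sec:inertia} we study it at $2$. Section \ref{Sec:frey} contains the proof of Theorem \ref{thm:frey}. Conjecture S is used only in Section \ref{Sec:proof}, where we prove Theorems \ref{thm:main} and \ref{thm:general}. Throughout, ``$p$ large'' means larger than a constant depending only on $S$.

\section{The Frey--Hellegouarch curve}\label{Sec:curve}

Although the elliptic curve cannot bound the exponent, it shows that certain primes do not divide $yz$. We fix a prime $\ell_0\notin S$.

\begin{lemma}\label{lemma:good}
For every $S$-solution of large exponent $p$, we have $\ell_0\nmid yz$ and $p\nmid yz$.
\end{lemma}

\begin{proof}
As in \cite{BenS}, consider the curve $F:Y^2=X^3+2CxX^2+CRz^pX$, for which
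\[
\Delta=-2^6C^3DR^2(yz)^{2p},\qquad c_4=16C(4Cx^2-3Rz^p).
\]
At a prime $\ell\notin S$, it has good reduction if $\ell\nmid yz$. Otherwise it has multiplicative reduction, with $p\mid\nu_\ell(\Delta)$. By \cite{Mazur, BCDT, Ribet}, for $p$ large $F[p]$ arises from a newform $f=\sum c_nq^n$ of weight $2$ and level dividing $\prod_{\ell\in S}\ell^8$. There are finitely many such $f$.

Let $\ell\notin S$ and $\ell\ne p$. Modulo a prime above $p$, we have $c_\ell\equiv a_\ell(F)$ if $\ell\nmid yz$, and
\begin{equation}\label{eqn:mult}
c_\ell\equiv\pm(\ell+1)\qquad\text{if }\ell\mid yz.
\end{equation}
Since $F$ has a rational point of order $2$, in both cases $c_\ell$ is congruent to an even integer of absolute value at most $\ell+1$. This bounds $p$ unless $c_\ell$ is an even rational integer for all $\ell\notin S$, which we may therefore assume. Then $f$ corresponds to an elliptic curve, and \eqref{eqn:mult} also holds for $\ell=p$ by \cite{KO}.

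Recall that $|c_\ell|\le2\sqrt{\ell}<\ell+1$. If $\ell_0\mid yz$, then \eqref{eqn:mult} gives $p\le(\sqrt{\ell_0}+1)^2$. If $p\mid yz$ and $p\ge7$, it gives $c_p=\pm1$, which is odd.
\end{proof}

\section{A hypergeometric sheaf of rank six}\label{Sec:sheaf}

\subsection{The construction}Let $\omega$ be a primitive cube root of unity and let $U=\mathbb{P}^1\setminus\{0,1,\infty\}$. Let $\lambda$ be a prime of $\Q(\omega)$ above $p\ge7$, and let $\cO_\lambda$ be the completion of $\Z[\omega]$ at $\lambda$. Our sheaves have coefficients in $\cO_\lambda$, and a bar denotes reduction modulo $\lambda$. For an invertible function $f$ on a $\Z[\omega]$-scheme, we write $\cL_2(f)$ and $\cL_3(f)$ for the rank one Kummer sheaves defined by $\sqrt{f}$ and $\sqrt[3]{f}$. On $U$ we put
\[
\cM=\cL_3(1-x),\qquad \cN=\cL_3(1-x)\otimes\cL_2(1-1/x),
\]
and we extend both by zero to $\Gm$. Writing $m$ for the multiplication maps $\Gm^r\to\Gm$, we define
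\[
\cA=R^2m_!\big(\cM^{\boxtimes3}\big),\qquad \cH=R^5m_!\big(\cM^{\boxtimes3}\boxtimes\cN^{\boxtimes3}\big).
\]
These are the hypergeometric sheaves with parameters $(0,0,0;\frac13,\frac13,\frac13)$ and $(0,0,0,\frac12,\frac12,\frac12;\frac13,\dots,\frac13)$. The following is a special case of \cite[Theorem 8.4.2 and \S8.17]{Katz}.

\begin{proposition}[Katz]\label{prop:katz}
After inverting $p$ in the coefficients, the direct images in all other degrees vanish, and the following hold.
\begin{enumerate}[(i)]
\item $\cA$ is lisse of rank $3$ on $U$ over $\Z[\omega,1/3p]$. Its local monodromy at $0$ is a single unipotent Jordan block.
\item $\cH$ is lisse of rank $6$ and pure of weight $5$ on $U$ over $\Z[\omega,1/6p]$. Its local monodromy at $0$ has eigenvalues $\pm1$, and its local monodromy at $1$ is a reflection of order $2$. The local monodromy of $\cH\otimes\cL_3(x)^{-1}$ at $\infty$ is a single unipotent Jordan block.
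\end{enumerate}
\end{proposition}

We stress that $2$ is not inverted in (i). Over $\C$, the same direct images can be formed with coefficients in $\Z[\omega]$. They are constructible, so their stalks have torsion at only finitely many primes, and we exclude these $\lambda$ from now on. At points of characteristic zero, $\cA$ and $\cH$ then have free stalks, the other direct images vanish integrally, and the construction commutes with reduction modulo $\lambda$.

Consider the double cover
\[
T(u)=\frac{u^2}{4(u-1)},\qquad 1-T(u)=-\frac{(u-2)^2}{4(u-1)}.
\]
Since $T$ is ramified above $1$, the sheaf $T^*\cH$ has trivial monodromy at $u=2$. By purity of the branch locus, it extends to a lisse sheaf $\cV=\cV_\lambda$ on $U$ over $\Z[\omega,1/6p]$, which is still pure of weight $5$ by \cite[Corollaire 1.8.10]{Deligne}. Proposition \ref{prop:katz} shows that
\begin{equation}\label{eqn:unipotent}
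\begin{gathered}
\cV\text{ has unipotent monodromy at }0,\\
\cV\otimes\cL_3(T)^{-1}\text{ has unipotent monodromy at }1\text{ and }\infty.
\end{gathered}
\end{equation}

\subsection{The fibres over local fields}

\begin{lemma}\label{lemma:compatible}
Let $k$ be a finite extension of $\Q_\ell(\omega)$, let $u\in U(k)$ with $u\ne2$, and let $\sigma$ be an element of the Weil group of $k$. The characteristic polynomial of $\sigma$ on $\cV_{\lambda,u}$ has coefficients in $\Q(\omega)$ and is independent of $\lambda\nmid\ell$.
\end{lemma}

\begin{proof}
Kummer sheaves form compatible systems in the sense that the traces of Weil group elements on their stalks are independent of $\lambda$. By a theorem of Zheng \cite{Zheng}, this property is preserved by $Rm_!$ over a local field. Only one cohomology sheaf is non-zero, so the lemma follows by considering the powers of $\sigma$.
\end{proof}

\begin{lemma}\label{lemma:crystalline}
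Let $p$ be larger than an absolute constant, let $k$ be a finite unramified extension of $\Q_p(\omega)$ and let $u\in U(\cO_k)$. Then $\cV_u[1/p]$ is crystalline, with Hodge--Tate weights $\{0,\dots,5\}$ at every embedding.
\end{lemma}

\begin{proof}
By construction, $T^*\cH$ is an eigenspace in $R^5g_!\cO_\lambda$, where $g$ is a smooth family of fivefolds, each of them a cyclic cover of degree $6$ of an open subset of a torus. Over a dense open subset $U'\subset U$, we choose a smooth projective compactification $\bar g$ of this family. It spreads out over $\Z[\omega,1/M]$ for some $M$ independent of $\lambda$, and we assume that $p\nmid M$. After inverting $p$, the kernel of $R^5g_!\to R^5\bar g_*$ has weights at most $4$. Hence $\cV[1/p]$ embeds in $R^5\bar g_*\cO_\lambda[1/p]$ over $U'$.

By the relative comparison theorem \cite{Faltings}, $\cV[1/p]$ is crystalline on the $p$-adic completion of $U'$. A local system on the generic fibre of a smooth formal scheme which is crystalline on a dense open formal subscheme is crystalline; this is Tsuji's purity theorem, for which see \cite{Moon}. Thus $\cV_u[1/p]$ is crystalline for all $u\in U(\cO_k)$, and its weights do not depend on $u$.

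These weights are the jumps of the Hodge filtration on our eigenspace or on its complex conjugate, according to the embedding, and they lie in $[0,5]$. Let $N$ be the logarithm of the unipotent part of the monodromy at $\infty$. It lowers the limit Hodge filtration by one step \cite{Schmid}, and $N^5\ne0$ by Proposition \ref{prop:katz}. If the filtration had no jump at some $i\in[0,5]$, its $i$-th step would be stable under $N$. The subspace and quotient so obtained cannot have all the jumps in fewer than six consecutive degrees, as we now check using weights. The monodromy weight filtration has one-dimensional graded pieces in weights $0,2,\dots,10$, and $N$ maps each isomorphically to the previous one with type $(-1,-1)$. So the six pieces have six consecutive Hodge degrees, which must be $0,\dots,5$.
\end{proof}

\section{The image of inertia at $2$}\label{Sec:inertia}

In this section, $k$ is a finite extension of $\Q_2(\omega)$, with normalised valuation $\nu$, inertia group $I_k$ and maximal unramified extension $k^{\mathrm{ur}}$. Our aim is to prove the following proposition.

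\begin{proposition}\label{prop:key}
Let $t\in k^\times$ satisfy $|t|<|2^9|$. Then the $G_k$-module $\overline{\cH}_t$ has a direct summand $W$ of dimension $3$, whose Jordan--H\"older factors are $\eta,\eta(-1),\eta(-2)$ for some character $\eta$. If $p\mid\nu(64t)$, then $I_k$ acts on $W$ by scalars.
\end{proposition}

Performing the convolution in two stages, we have
\[
\overline{\cH}_t=H^3_c(\mathbb{G}_{m,\bar k}^3,\cG),\qquad \cG=\overline{\cN}^{\boxtimes3}\otimes s^*\overline{\cA},\qquad s(x_1,x_2,x_3)=\frac{t}{x_1x_2x_3}.
\]
We obtain $W$ by replacing $\overline{\cA}$ with its local model at $0$. By Proposition \ref{prop:katz}(i), $\overline{\cA}$ gives a lisse sheaf on the spectrum of $\cO_k[[x]][1/x]$. Its monodromy around $x=0$ is unipotent, and so has order dividing $p$. By Abhyankar's lemma, this sheaf is trivialised by adjoining $x^{1/p}$ and making an unramified extension of $k$. It is therefore the restriction of a lisse sheaf $\cU$ on $\mathbb{G}_{m,\cO_k}$, with the following properties.
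\begin{enumerate}[(U1)]
\item $\cU$ and $\overline{\cA}$ are isomorphic on the analytic punctured disc $0<|x|<1$.
\item Over $k^{\mathrm{ur}}$, the sheaf $\cU$ is associated with the $\mu_p$-torsor $w^p=x$ and a representation $U_0$ of $\mu_p$.
\item $\cU$ is an iterated extension of $\theta,\theta(-1),\theta(-2)$, where $\theta$ is an unramified character of $G_k$.
\end{enumerate}
Here (U3) is the reduction of the monodromy filtration of $\cA$. We define
\[
W=H^3_c(\mathbb{G}_{m,\bar k}^3,\cG'),\qquad \cG'=\overline{\cN}^{\boxtimes3}\otimes s^*\cU.
\]
The sheaf $\overline{\cN}$ is geometrically non-trivial of rank one on $U$, so $R\Gamma_c(\mathbb{G}_{m,\bar k},\overline{\cN})$ is a character $\bar\kappa$ placed in degree $1$. By (U3) and the K\"unneth formula, $W$ has the Jordan--H\"older factors stated in Proposition \ref{prop:key}, with $\eta=\bar\kappa^3\theta$. The next two lemmas give the remaining assertions.

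\subsection{Splitting off the summand}

\begin{lemma}\label{lemma:summand}
If $|t|<|2^9|$, then $W$ is a direct summand of the $G_k$-module $\overline{\cH}_t$.
\end{lemma}

\begin{proof}
We use the \'etale cohomology with compact supports of Berkovich spaces over $\C_2$. For finite coefficients of odd order, it satisfies excision and the K\"unneth formula, and it agrees with the algebraic theory on varieties \cite[\S\S5.2, 7.1, 7.7]{Berkovich}. Put
\[
X=\Gm^{\mathrm{an}},\qquad X_0=\{x\in X:|x|>|8|\},\qquad X_1=\{x\in X:|x|\ge|8|\}.
\]
The set $X_0$ is open and $X_1$ is closed, so there are natural maps
\begin{equation}\label{eqn:onevariable}
R\Gamma_c(X_0,\overline{\cN})\longrightarrow R\Gamma_c(X,\overline{\cN})\longrightarrow R\Gamma_c(X_1,\overline{\cN}).
\end{equation}
We claim that both are isomorphisms. By excision, we must show that $R\Gamma_c(Z,\overline{\cN})=0$, where $Z$ is the closed or the open punctured disc of radius $|8|$. On $Z$ the function $1-x$ is a sixth power, so $\overline{\cN}\cong\overline{\cL}_2(x)$. Hence $H^*_c(Z,\overline{\cN})$ is the $(-1)$-eigenspace of $w\mapsto-w$ on the cohomology, with constant coefficients, of the punctured disc $\{w:w^2\in Z\}$. This involution acts trivially on the cohomology of an open disc, of a closed disc and of their centre. Since $p$ is odd, the eigenspace vanishes, and the claim follows.

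Now consider the $G_k$-equivariant maps
\begin{gather}
H^3_c(X_0^3,\cG')\longrightarrow H^3_c(X^3,\cG')\longrightarrow H^3_c(X_1^3,\cG'),\label{eqn:row1}\\
H^3_c(X_0^3,\cG)\longrightarrow H^3_c(X^3,\cG)\longrightarrow H^3_c(X_1^3,\cG).\label{eqn:row2}
\end{gather}
By (U3), $\cG'$ is geometrically an iterated extension of copies of $\overline{\cN}^{\boxtimes3}$. The claim and the K\"unneth formula therefore show that both maps in \eqref{eqn:row1} are isomorphisms.

On $X_1^3$ we have $|s|\le|t|/|2^9|<1$, so $\cG$ and $\cG'$ are isomorphic there by (U1). The composite map in each row depends only on the restriction of the sheaf to $X_1^3$. Consequently, the composite in \eqref{eqn:row2} is an isomorphism between two copies of $W$. It factors through the middle term, which is $\overline{\cH}_t$.
\end{proof}

\subsection{A Jacobi sum computation}

\begin{lemma}\label{lemma:scalar}
If $p\mid\nu(64t)$, then $I_k$ acts on $W$ by scalars.
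\end{lemma}

\begin{proof}
We work over $k^{\mathrm{ur}}$, which contains $\mu_p$ and in which $64t$ is a $p$-th power. We write
\[
s=\frac{64t}{(4x_1)(4x_2)(4x_3)}.
\]
By (U2), $s^*\cU$ is associated with the $\mu_p^3$-torsor given by $w_i^p=4x_i$ for $i=1,2,3$, and with $U_0$ regarded as a representation of $\mu_p^3$.

Let $f:\Gm\to\Gm$ be the cover $w^p=4x$. Then $R\Gamma_c(\mathbb{G}_{m,\bar k},f^*\cN)$ is a perfect complex over the local ring $\cO_\lambda[\mu_p]$. Its derived reduction modulo the maximal ideal is $R\Gamma_c(\mathbb{G}_{m,\bar k},\overline{\cN})$. It is therefore a free module $P$ of rank one, placed in degree $1$. The K\"unneth and projection formulas give an isomorphism of $I_k$-modules
\[
W\cong P^{\otimes3}\otimes_{\cO_\lambda[\mu_p^3]}U_0,
\]
where $I_k$ acts trivially on $U_0$. It suffices to show that $I_k$ acts on $P$ through $\cO_\lambda^\times$.

Now $P$ is torsion-free, and $P\otimes\overline{\Q}_p$ is the sum of the lines
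\[
P_\psi=H^1_c\big(\mathbb{G}_{m,\bar k},\cN\otimes\cL_\psi(4x)\big),
\]
where $\psi$ runs over the characters of $\mu_p$ and $\cL_\psi$ is the corresponding Kummer sheaf. So we must show that $P_\psi\otimes P_1^{-1}$ is unramified for every $\psi\ne1$.

Each $P_\psi$ is the restriction of a character of $G_{\Q(\mu_{3p})}$. Let $\fl\nmid6p$ be a prime of $\Q(\mu_{3p})$. We write $\phi$, $\chi$ and $\psi$ for the characters of its residue field defined by $\cL_2$, $\cL_3$ and $\cL_\psi$, and we write $g$ and $J$ for Gauss and Jacobi sums. By the trace formula,
\[
P_\psi(\Frob_\fl)=-\sum_x\psi(4x)\phi(1-1/x)\chi(1-x)=-\phi(-1)\psi(4)\,\frac{g(\phi\psi)g(\phi\chi)}{g(\psi\chi)}.
\]
The Hasse--Davenport duplication formula reads $\psi(4)g(\psi)g(\phi\psi)=g(\psi^2)g(\phi)$. For $\psi\ne1$, it yields
\[
\frac{P_\psi(\Frob_\fl)}{P_1(\Frob_\fl)}=\psi(4)\,\frac{g(\phi\psi)g(\chi)}{g(\phi)g(\psi\chi)}=\frac{g(\psi^2)g(\chi)}{g(\psi)g(\psi\chi)}=\frac{J(\psi,\chi)}{J(\psi,\psi)}.
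\]
The numbers $-J(\psi,\chi)$ and $-J(\psi,\psi)$ are the values at $\Frob_\fl$ of two characters which occur in the cohomology of the Fermat curve of degree $3p$. This curve has good reduction at $2$. By Chebotarev's density theorem, $P_\psi\otimes P_1^{-1}$ is the quotient of these two characters, and so it is unramified at $2$.
\end{proof}

This completes the proof of Proposition \ref{prop:key}.

\begin{remark}
Each copy of $\cN$ contributes a factor $4$ to the Tate parameter $64t$, and \eqref{eqn:general} requires three of them. Since three is odd, the monodromy of $\cH$ at $1$ has order $2$, which is what allows the cover $T$ to remove that singularity.
\end{remark}

\section{Proof of Theorem \ref{thm:frey}}\label{Sec:frey}

\subsection{The choice of field}
Let $K_0$ be the CM field generated by $\omega$, $\sqrt{-1}$ and the $\sqrt{\ell}$ with $\ell\in S$. We fix an admissible prime $\lambda_0$ of $\Q(\omega)$ which does not lie above $S\cup\{\ell_0\}$. For $\ell\in S$, let $k_\ell$ be the compositum of the finitely many extensions of $\Q_\ell$ of degree at most $[K_0:\Q]\cdot\#\GL_6(\F_{\lambda_0})$.

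By Krasner's lemma and weak approximation, there is a totally real field all of whose completions above $\ell$ contain $k_\ell$, for every $\ell\in S$. Let $K$ be its compositum with $K_0$, and fix primes $\fq\mid2$ and $\fl_0\mid\ell_0$ of $K$. These data depend only on $S$. We take $p$ large, so that it is unramified in $K$ and Lemmas \ref{lemma:good} and \ref{lemma:crystalline} apply.

\subsection{The Frey representation}
Given an $S$-solution, we put $\delta=\sqrt{-CD}\in K_0$ and
\[
a=\frac{Cx+\delta y^p}{2},\qquad b=\frac{-Cx+\delta y^p}{2},\qquad c=-\delta y^p.
\]
Then
\begin{equation}\label{eqn:abc}
a+b+c=0,\qquad 4ab=-CRz^p.
\end{equation}
As $CDRxy$ is odd, $c$ is a unit at $\fq$, while $\nu_\fq(ab)>0$. Hence one of $a$ and $b$ is a unit at $\fq$. After changing the sign of $x$, we may assume that it is $b$. We set
\[
u=-\frac{a}{c},\qquad t=T(u)=\frac{a^2}{4bc},
\]
so that
\begin{equation}\label{eqn:valuation}
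\nu_\fq(64t)=2\nu_\fq(4a)=2p\,\nu_\fq(z).
\end{equation}
In particular, $|t|<|2^9|$ in $K_\fq$, and so $u\ne2$. For each $\lambda$ we define a representation of $G_{K_0}$ by
\[
\rho_\lambda=\cV_{\lambda,u}\otimes\cL_3(bc).
\]
We let $\lambda$ be the prime above $p$ determined by $\overline{\Q}_p\cong\C$, and we let $\rbar$ be the reduction of $\rho_\lambda|_{G_K}$.

\begin{proof}[Proof of Theorem \ref{thm:frey}]
(a) Let $\fl$ be a prime of $K$ not above $S$ or $p$. Since $\gcd(y,z)=1$, it follows from \eqref{eqn:abc} that $\fl$ divides at most one of $a$, $b$ and $c$, and that it does so to a power divisible by $p$. If $\fl\nmid abc$, then $u$ is an $\fl$-integral point of $U$ and $\rho_\lambda$ is unramified at $\fl$.

If $\fl\mid a$, then $\cL_3(bc)$ is unramified. By Abhyankar's lemma, inertia acts on $\cV_u$ through the group generated by the $\nu_\fl(u)$-th power of the local monodromy at $0$. By \eqref{eqn:unipotent}, this is the $p$-th power of a unipotent matrix of size $6$, so it is trivial modulo $\lambda$. If $\fl\mid bc$, we write
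\[
\rho_\lambda=\big(\cV\otimes\cL_3(T)^{-1}\big)_u\otimes\cL_3(a^2/4).
\]
The last factor is unramified, and the same argument applies at $1$ or $\infty$.

Now let $\fl$ lie above $S$. By the choice of $K$, the reduction of $\rho_{\lambda_0}$ is trivial on $G_{K_\fl}$. By Grothendieck's monodromy theorem, the eigenvalues of inertia on $\rho_{\lambda_0}$ are roots of unity. They are congruent to $1$ modulo $\lambda_0$, which is unramified over an odd prime, so they equal $1$. By Lemma \ref{lemma:compatible}, inertia also acts unipotently on $\rho_\lambda$.

(b) By Lemma \ref{lemma:good}, the elements $a$, $b$ and $c$ are units at the primes above $p$. The assertion follows from Lemma \ref{lemma:crystalline}.

(c) Similarly, $a$, $b$ and $c$ are units at $\fl_0$. By Lemma \ref{lemma:compatible}, we may compute the eigenvalues of $\Frob_{\fl_0}$ on $\rho_{\lambda_0}$. Up to a cube root of unity, they are the Frobenius eigenvalues of $\cV_{\lambda_0}$ at one of the finitely many points of $U(\F_{\fl_0})$. They therefore lie in a fixed finite set $\Sigma$ of Weil numbers of weight $5$.

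(d) By \eqref{eqn:valuation}, both hypotheses of Proposition \ref{prop:key} hold over $K_\fq$. Thus $\rbar|_{G_{K_\fq}}$ has a direct summand with Jordan--H\"older factors of the form $\eta,\eta(-1),\eta(-2)$, on which inertia acts by scalars. These scalars equal $1$ by (a).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{Sec:proof}

\subsection{Cuspidal representations}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_d$ over $K$. For a prime $\fl$, let $R_\fl(\pi)$ be the Weil--Deligne representation attached to $\pi_\fl\otimes|\det|^{(1-d)/2}$ by the local Langlands correspondence. We need three known facts.
\begin{enumerate}[(P1)]
\item There is a $p$-adic representation $r_p(\pi)$ of $G_K$ whose Weil--Deligne representation at every $\fl\nmid p$ has the same semisimplification as $R_\fl(\pi)$ \cite{HLTT, Scholze, Varma}. The eigenvalues of the Weil group on $R_\fl(\pi)$ are algebraic numbers \cite{Clozel}.
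\item If $\pi$ has level $\fn$, then the conductor exponent of $R_\fl(\pi)$ is at most $\nu_\fl(\fn)$ \cite{JPSS}.
\item There is a real number $w(\pi)$ with the following property. Suppose that inertia acts trivially on $R_\fl(\pi)$, and consider an indecomposable summand of dimension $m$, which we call a \emph{block}. It has conductor exponent $m-1$, and its Frobenius eigenvalues have absolute values
\[
\Norm(\fl)^{w(\pi)/2+s+j},\qquad j=-\tfrac{m-1}{2},-\tfrac{m-3}{2},\dots,\tfrac{m-1}{2},
\]
for some real $s$ with $|s|<1/2$. The determinant of Frobenius on the whole of $R_\fl(\pi)$ has absolute value $\Norm(\fl)^{dw(\pi)/2}$.
\end{enumerate}
Property (P3) holds because a twist of $\pi$ by a power of $|\det|$ is unitary and its local components are generic \cite{JS, Tadic}. We do not need the Ramanujan conjecture.

\begin{lemma}\label{lemma:lift}
Assume Conjecture S, and fix $K$, $\fn$, $d$ and $h$. There is a finite set of regular algebraic cuspidal representations $\pi$ of level $\fn$ such that, for all sufficiently large $p$, every $\rbar$ satisfying the hypotheses of the conjecture is the reduction of one of the $r_p(\pi)$.
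\end{lemma}

\begin{proof}
There are finitely many weights $H$. After inverting the orders of the finite stabilisers on $Y_1(\fn)$, the integral cohomology with coefficients in each $V_H$ is finitely generated. It therefore has no $p$-torsion when $p$ is sufficiently large. By the Deligne--Serre lifting lemma, the system of eigenvalues provided by Conjecture S then lifts to characteristic zero.

By Franke's theorem \cite{Franke} and (P1), a system of eigenvalues in characteristic zero either comes from a regular algebraic cuspidal representation of level $\fn$, or has a reducible Galois representation attached to it; see \cite[\S2.4]{ACC}. The second case is impossible because $\rbar$ is irreducible. Only finitely many cuspidal representations contribute to these finite-dimensional spaces.
\end{proof}

\subsection{The contradiction}
We shall use the following observation repeatedly. If two elements of a fixed finite set of algebraic numbers have the same reduction in $\overline{\F}_p$ and $p$ is large, then they are equal.

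\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that there is an $S$-solution of large exponent $p$. Let $\rbar$ be the representation given by Theorem \ref{thm:frey}, and let $\rbar_1,\dots,\rbar_r$ be its Jordan--H\"older factors. By (a), the conductor $\fn_i$ of $\rbar_i$ is supported above $S$ and has exponents at most $5$, so it lies in a fixed finite set. By (b) and \cite{FL}, each $\rbar_i$ is Fontaine--Laffaille, of regular weight with entries in $[0,5]$. By Lemma \ref{lemma:lift}, $\rbar_i$ is the reduction of $r_p(\pi_i)$, where $\pi_i$ has level $\fn_i$ and lies in a finite set depending only on $S$.

We first look at $\fl_0$. By (c) and (P1), the Frobenius eigenvalues on $R_{\fl_0}(\pi_i)$ are congruent to elements of $\Sigma$, and hence belong to $\Sigma$. Taking determinants in (P3), we find that $w(\pi_i)=5$ for all $i$.

Next we look at $\fq$, and we put $Q=\Norm(\fq)$ and $\mathcal{R}=\bigoplus_iR_\fq(\pi_i)$. The eigenvalues of inertia on $\mathcal{R}$ lie in a fixed finite set, and they reduce to $1$ by (a) and (P1). So inertia acts trivially on $\mathcal{R}$. Let $m_1,m_2,\dots$ be the dimensions of its blocks. Inertia acts tamely on $\rbar$, and the codimension of its invariants cannot increase under semisimplification. By (P2) and (d), it follows that
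\begin{equation}\label{eqn:rank}
\sum_j(m_j-1)\le\sum_i\nu_\fq(\fn_i)\le3-\dim(W')^{I_\fq}\le2.
\end{equation}

For each of the six Frobenius eigenvalues $\beta$ on $\mathcal{R}$, we define $e(\beta)$ by $|\beta|=Q^{5/2+e(\beta)}$. By (P3), we have $|e(\beta)|<m/2$ when $\beta$ belongs to a block of dimension $m$. We call $(\beta,\beta')$ a \emph{wide pair} if $\beta'=Q^2\beta$, in which case $e(\beta')-e(\beta)=2$. Since $p$ is large, two eigenvalues form a wide pair as soon as their reductions have ratio $Q^2$.

By (d), the summand $W$ gives a wide pair. This is impossible if all the blocks have dimension at most $2$. By \eqref{eqn:rank}, the dimensions are therefore $3,1,1,1$, and $\dim(W')^{I_\fq}=1$. Thus a generator of tame inertia acts on $W'$ as a single unipotent Jordan block. The commutation relation between Frobenius and tame inertia shows that the Frobenius eigenvalues on $W'$ are of the form $\alpha',Q\alpha',Q^2\alpha'$. This gives a second wide pair, disjoint from the first when the eigenvalues are counted with multiplicity.

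All six eigenvalues satisfy $|e(\beta)|<3/2$, so each member of a wide pair satisfies $|e(\beta)|>1/2$. Hence at least four eigenvalues have $|e(\beta)|>1/2$. On the other hand, four eigenvalues have $|e(\beta)|<1/2$ by (P3), namely those of the three blocks of dimension $1$ and the middle eigenvalue of the block of dimension $3$. There are only six eigenvalues, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a solution of \eqref{eqn:main} with $n=p$ prime. A prime dividing two of $Cx^2$, $q^ky^{2p}$ and $z^p$ divides the third, and hence divides $\gcd(Cx,qy,z)$. So the three terms are pairwise coprime. Since $z$ is even, $x$ and $y$ are odd, and then $z\ne0$ by positivity. We therefore have an $S$-solution with $D=q^k$ and $R=1$, where $S$ is the set of primes dividing $6Cq$. Theorem \ref{thm:general} gives $p\le B_S$, and $S$ does not depend on $k$.
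\end{proof}

\end{document}
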